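\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{observation}[definition]{Observation}
\newtheorem{algo}[definition]{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Round}{\mathsf{Round}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}

\title{Approximate Pattern Matching in \texorpdfstring{$\tO(\sqrt n)$}{Square-Root} Quantum Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
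\maketitle

\begin{abstract}
We study the quantum complexity of finding a subword of a text of length $n$ whose distance to a pattern of length $m$ is within a factor $1+\eps$ of the minimum.

An exact occurrence can be found in $\tO(\sqrt n)$ quantum time [J.~Discrete Algorithms'03, Ramesh and Vinay]. In the presence of $k$ mismatches, the known algorithms are slower by a factor polynomial either in $k$ [SODA'25, Kociumaka, Nogler, and Wellnitz] or in $m/k$ [arXiv'25, Habib and Shahriar]. For $n=2m$ and constant $\eps$, their best combination takes $\tO(n^{4/5})$ time.

We give an algorithm with running time $\tO(\eps^{-1}\sqrt n)$, whatever the number of mismatches. It works for the Hamming distance, for the $L_p$ distances, and for arbitrary metrics on the alphabet. We also show that $\tO(\eps^{-4}\sqrt{n/k})$ quantum queries suffice to distinguish a best match with at most $k$ mismatches from one with more than $(1+\eps)k$. For constant $\eps$, both bounds are optimal up to polylogarithmic factors.
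\end{abstract}

\section{Introduction}
Let $P$ be a pattern of length $m$ and $T$ a text of length $n\ge m$, both over an integer alphabet $\Sigma=[n^{\Oh(1)}]$. Here $[N]=\{0,\ldots,N-1\}$, and positions are numbered from zero. An \emph{alignment} is an integer $s\in[n-m+1]$; it places $P[i]$ against $T[s+i]$. On noisy data one cannot expect an exact occurrence, and looks instead for an alignment of small distance. The following definition captures the usual ways to measure this distance.

\begin{definition}[Admissible cost, distance]
A function $c:\Sigma\times\Sigma\to\{0,1,\ldots,c_{\max}\}$, where $1\le c_{\max}\le n^{\Oh(1)}$, is an \emph{admissible cost} if it is symmetric, computable in polylogarithmic time, and there is a constant $\kappa\ge0$ such that $c(x,z)\le 2^{\kappa}\max\{c(x,y),c(y,z)\}$ for all $x,y,z$. We write
\[c_s(i)=c(P[i],T[s+i]),\qquad D(s)=\sum_{i\in[m]}c_s(i),\qquad \OPT=\min_s D(s),\]
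and call $D(s)$ the \emph{distance} at alignment $s$.
\end{definition}

Every metric satisfies the inequality with $\kappa=1$. The Hamming distance corresponds to the metric that equals one on all pairs of distinct characters. The $L_p$ distances are covered by Observation~\ref{obs:lp}.

\begin{definition}[Best match, gap matching]
In the \emph{best match problem}, one must output an alignment $s$ and an integer $k$ with $k\le\OPT\le D(s)\le(1+\eps)k$. In the \emph{gap matching problem}, an integer $k\ge0$ is given, and one must output either an alignment $s$ with $D(s)\le(1+\eps)k$, or the symbol $\bot$. The answer $\bot$ is allowed only if $\OPT>k$.
\end{definition}

\subparagraph*{Classical setting.}
Classically, the Hamming distances at all alignments can be approximated in near-linear time. Karloff~\cite{Karloff} did so in $\tO(\eps^{-2}n)$ time,\footnote{The notation $\tO$ hides factors polylogarithmic in $n$. Logarithms are binary, and ``w.h.p.'' means with probability at least $1-n^{-C}$ for a constant $C$ of our choice.} and a series of improvements has recently reached $\tO(n+\eps^{-2})$ expected time for $n=2m$~\cite{Uznanski}. For the $L_p$ distances, $\tO(\eps^{-1}n)$ time suffices~\cite{SU}. Thus, for constant $\eps$ and up to polylogarithmic factors, a classical computer finds an approximately best match as quickly as an exact one.

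\subparagraph*{Quantum setting.}
A quantum algorithm accesses $P$ and $T$ through oracles that can be queried in superposition. Ramesh and Vinay~\cite{RV} combined Grover search with Vishkin's deterministic sampling~\cite{Vishkin} to find an exact occurrence in $\tO(\sqrt n)$ time.

With mismatches, two kinds of algorithms are known. The first kind decides exactly whether $\OPT\le k$. Jin and Nogler~\cite{JN} achieved $\tO(k\sqrt n)$ time, and Kociumaka, Nogler, and Wellnitz~\cite{KNW25} achieved $\tO(\sqrt{kn})$ queries and $\tO(\sqrt{kn}+k^2\sqrt{n/m})$ time. The growth with $k$ is unavoidable, since the exact problem needs $\Omega(\sqrt{kn})$ queries (see~\cite{JN,KNW25}). The second kind allows a gap and tests each alignment separately. In this way Habib and Shahriar~\cite{HS} solved gap matching in $\tO(\eps^{-1}\sqrt{mn/k})$ time.

Neither kind is fast for intermediate $k$. For $n=2m$ and constant $\eps$, the best of these bounds is $\tO(n^{4/5})$ time at $k=n^{2/5}$, and $\tO(n^{3/4})$ queries at $k=n^{1/2}$. This leaves open whether approximate matching is as fast as exact matching on a quantum computer.

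\subparagraph*{Property testing.}
Gap matching is the tolerant version of a property testing problem, in which one distinguishes $\OPT=0$ from $\OPT>k$. Improving on~\cite{CGKKP}, Jin and Kociumaka~\cite{JK} showed that for $n=m+\Theta(m)$ the classical complexity of testing is $n/\sqrt k$ up to polylogarithmic factors. Their tester also tolerates $\Omega(k/\log n)$ mismatches. Superpolynomial quantum speedups for pattern matching are known on random inputs~\cite{Montanaro} and on smoothed inputs~\cite{ACG}. Our results make no assumption on the input.

\subsection{Our results}
We answer the question above affirmatively. For constant $\eps$, we also determine the quantum query complexity of gap matching as a function of $k$.

\begin{theorem}\label{th:main}
Let $n^{-\Oh(1)}\le\eps\le1$. There are quantum algorithms that perform the following tasks w.h.p.
\begin{enumerate}
\item\label{it:time} For any admissible cost, solve the best match problem, and the gap matching problem with any threshold, in $\tO(\eps^{-1}\sqrt n)$ time.
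\item\label{it:all} For any admissible cost and $n\le2m$, output in $\tO(\eps^{-1}\sqrt n)$ time a classical data structure of $\tO(\eps^{-2})$ bits. Given this structure and random access to $P$ and $T$, a deterministic classical algorithm computes a $(1\pm\eps)$-approximation of $D(s)$, for any alignment $s$, in $\tO(\eps^{-2})$ time.
\item\label{it:query} For the Hamming distance and $1\le k\le m$, solve the gap matching problem with $\tO(\eps^{-4}\sqrt{n/k})$ queries.
\end{enumerate}
\end{theorem}

Item~\ref{it:query} bounds the number of queries only. For $n=2m$, $k=\Theta(n)$, and constant $\eps$, this number is polylogarithmic, exponentially smaller than for classical testers. Taking $P=X$ and $T=YY$, items~\ref{it:time} and~\ref{it:query} also apply to the \emph{shift distance}, the least Hamming distance between a word $X$ and a cyclic rotation of a word $Y$.

For constant $\eps$, items~\ref{it:time} and~\ref{it:query} are optimal up to polylogarithmic factors, by a routine reduction.

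\begin{lemma}\label{lm:lower}
Let $1\le k\le m/5$ and $\eps\le1$. For the Hamming distance on binary words, every bounded-error quantum algorithm makes $\Omega(\sqrt{n/k})$ queries for gap matching, and $\Omega(\sqrt n)$ queries for the best match problem.
\end{lemma}
\begin{proof}
Let $q=\lfloor(n+m)/(2m)\rfloor\ge n/(4m)$ and $t=\lfloor m/(5k)\rfloor\ge m/(10k)$. Split $[m]$ into $t$ intervals of length at least $5k$. Given bits $x_{u,v}$ for $u\in[q]$ and $v\in[t]$, let $X_u$ be the word of length $m$ whose $v$-th interval is filled with $x_{u,v}$. Take $P=0^m$ and $T=X_0\,1^m\,X_1\,1^m\cdots X_{q-1}$, padded with ones to length $n$.

If some $X_u$ equals $0^m$, then $\OPT=0$. Conversely, consider a subword of $T$ of length $m$ with at most $2k$ ones. It meets at most one of the words $X_u$, so it shares at least $m-2k$ positions with that word. Then $X_u$ has at most $4k$ ones, which forces $X_u=0^m$.

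Hence gap matching evaluates $\bigvee_u\bigwedge_v\neg x_{u,v}$. A read-once formula on $qt$ variables requires $\Omega(\sqrt{qt})=\Omega(\sqrt{n/k})$ quantum queries~\cite{BS}. The best match problem decides whether $\OPT=0$, so its bound follows from the case $k=1$.
\end{proof}

\subsection{Techniques}\label{sec:techniques}
To run Grover search over the alignments in $\tO(\sqrt n)$ time, we must evaluate one alignment in polylogarithmic time, even if its mismatches are too sparse to be found directly. We split the alignments into blocks of size $m/\log^{\Oh(1)}m$ and preprocess a block so that we know where to look.

Suppose that we can recognise the alignments of a block that have distance $\Oh(K)$. Among them we choose $\Oh(\log m)$ \emph{landmarks}, such that each of the others is a short signed sum of landmarks. For an alignment $s$, this sum describes a \emph{chain} from $P[i]$ to $T[s+i]$ in which every link is a pair of characters aligned by a landmark (Fig.~\ref{fig:chain}). If the two ends differ, then some link is a mismatch. Therefore the mismatches of $s$ lie in a few translates of the mismatches of the landmarks, and one small sample of the latter estimates $D(s)$ to within $K/4$ for all these $s$ at once. The estimates let us recognise the alignments whose distance is half as large, and we repeat with $K/2$. Finding the signed sum is a subset-sum problem, and we solve it in polylogarithmic time after preprocessing the landmarks by lattice reduction. Section~\ref{sec:landmarks} develops this construction.

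\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=0.62cm,y=0.5cm]
\draw[thick] (0,-0.8) rectangle (14,0);
\draw[thick] (0,4) rectangle (22,4.8);
\node[left] at (0,-0.4) {$P$};
\node[left] at (0,4.4) {$T$};
\draw[thick,->] (3,0)--(11,4);
\draw[thick,->] (11,4)--(10,0);
\draw[thick,->] (10,0)--(12,4);
\draw[thick,->] (12,4)--(6,0);
\draw[thick,->] (6,0)--(7,4);
\draw[thick,dashed,red] (3,0)--(7,4);
\node[below] at (3,-0.8) {\small $i$};
\node[above] at (7,4.8) {\small $s+i$};
\end{tikzpicture}
\end{center}
\caption{A chain of five links. Each solid link joins two characters aligned by a landmark. The dashed pair can be a mismatch only if one of the links is.}
\label{fig:chain}
\end{figure}

Section~\ref{sec:estimators} gives two ways to obtain the estimates. The first stores a classical sample and is time-efficient. The second prepares a superposition over the mismatches of the landmarks. Each distance is then determined by an observable of this one state, and shadow tomography estimates all of them from few copies. Section~\ref{sec:proof} puts the parts together.

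Several ingredients come from earlier work. That logarithmically many $k$-mismatch occurrences determine all the others underlies the encodings of~\cite{CKP,KNW24} and the algorithm of~\cite{KNW25}. Those works store all mismatches of the chosen occurrences; short chains are what allows us to keep a sample only. The testers of~\cite{JK} also exploit structure shared by the mismatches of different alignments. Our landmarks are selected greedily so as to have distinct subset sums, a standard device in additive combinatorics~\cite{TV}. The lattice procedure is a variant of the rounding method of~\cite{Babai} and the primal--dual method of~\cite{LLS}. To sample from integer weights we use the randomly shifted rounding of Starikovskaya, Svagerka, and Uzna\'nski~\cite{SSU}.

We measure time by the number of gates in a quantum circuit with oracle gates and random-access gates~\cite{Ambainis}. In this model classical computation runs in superposition with polylogarithmic overhead. Measurements inside subroutines are deferred, and every subroutine is stopped when it exceeds its stated time or query bound. We need amplitude amplification in the following standard form.

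\begin{lemma}[cf.~\cite{BBHT,BHMT}]\label{lm:search}
Let $\mathcal B$ be a quantum algorithm that outputs either $\bot$ or a candidate, and that outputs an invalid candidate with probability at most $\delta$. Given $N\ge1$, with $\Oh(\sqrt N\log n)$ calls to $\mathcal B$ and its inverse one can output $\bot$ or a candidate so that:
\begin{enumerate}
\item the output is an invalid candidate with probability $\Oh(\delta N\log n)$;
\item if $\mathcal B$ outputs a candidate with probability at least $1/(2N)$, then w.h.p.\ the output is not $\bot$.
\end{enumerate}
Conditioned on a candidate being output, the final state is that of $\mathcal B$ conditioned on the same event.
\end{lemma}
\begin{proof}
Let $\sin^2\theta$ be the probability that $\mathcal B$ outputs a candidate; the case $\theta=0$ is trivial. After $j$ rounds of amplitude amplification, the candidate part of the state is multiplied by $\sin((2j+1)\theta)/\sin\theta$, which has absolute value at most $2j+1$. A trial consists of one run with $j=0$ and one with $j$ uniform in $[\lceil\sqrt N\rceil]$. We make $\Oh(\log n)$ trials and return the first candidate. This gives the first property and the statement about the final state.

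If $\sin^2\theta>1/2$, the first run of a trial succeeds with probability more than $1/2$. If $1/(2N)\le\sin^2\theta\le1/2$, then $\sqrt N\ge1/\sin2\theta$, and the second run succeeds with probability at least $1/4$ by~\cite[Lemma~2]{BBHT}.
\end{proof}

In particular, for a deterministic predicate on $[N]$, $N\le n$, doubling and binary search find the next satisfying element at distance $d$ with $\tO(\sqrt d)$ evaluations w.h.p. By the Cauchy--Schwarz inequality, the first $z$ satisfying elements (or all, if there are fewer) can be listed with $\tO(\sqrt{N(z+1)})$ evaluations. We also use amplitude estimation~\cite{BHMT}: the mean of a $[0,1]$-valued function can be found to within $\xi$ with $\tO(1/\xi)$ evaluations w.h.p.

\begin{observation}\label{obs:lp}
Let $p>0$ be a rational constant and $M=\lceil1/\eps\rceil$. The cost $c(x,y)=\lceil M|x-y|^p\rceil$ is admissible with $\kappa=\lceil p\rceil$, and $M|x-y|^p\le c(x,y)\le(1+\eps)M|x-y|^p$ for all integers $x,y$. After $\eps$ is rescaled by a constant, items~\ref{it:time} and~\ref{it:all} of Theorem~\ref{th:main} therefore give the same approximation guarantees for the $L_p$ distance $(\sum_i|P[i]-T[s+i]|^p)^{1/p}$.
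\end{observation}

\section{Landmarks}\label{sec:landmarks}
From now on we assume that $m$ exceeds a sufficiently large constant. Otherwise $D(s)$ can be computed exactly with $\Oh(1)$ queries, and Theorem~\ref{th:main} follows from Lemma~\ref{lm:search} and binary search over~$k$.

\subsection{Short signed sums}
We first show how to write an integer as a short combination of given integers. For a lattice $\Lambda$, let $\lambda_1(\Lambda)$ be the Euclidean length of its shortest non-zero vector, and let $\Lambda^*$ be its dual lattice within the span of $\Lambda$. The following theorem combines slide reduction~\cite{GN,ALNS} with the single-exponential algorithm for the shortest vector problem~\cite{MV}.

\begin{theorem}[{cf.~\cite[Corollary 4.4]{ALNS} and \cite{MV}}]\label{th:svp}
For every constant $\delta>0$ there are a constant $\gamma\ge1$ and a deterministic algorithm that, given a rational basis of a lattice $\Lambda$ of rank $\rho\ge1$, finds a non-zero vector of $\Lambda$ of length at most $(2\rho)^\gamma\lambda_1(\Lambda)$. Its running time is $2^{\delta\rho}$ times a polynomial in the input length.
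\end{theorem}

\begin{lemma}[Decoder]\label{lm:decoder}
There is an integer $R=\log^{\Oh(1)}m$ with the following property. Given positive integers $g_1,\ldots,g_r<m$ with $r\le2\log m$, one can build deterministically, in $\tO(m^{1/10})$ time, a \emph{decoder} of $\tO(1)$ bits. On input $t\in[m]$, the decoder runs in $\tO(1)$ time and either rejects or returns $z\in\Z^r$ with
\[\sum_j z_jg_j=t\qquad\text{and}\qquad\norm z_1\le R.\]
It does not reject if the equation has a solution in $\{-1,0,1\}^r$.
\end{lemma}
\begin{proof}
For $r=0$ the decoder accepts only $t=0$. Let $r\ge1$, apply Theorem~\ref{th:svp} with $\delta=1/20$, and put $\beta=(2r)^{2\gamma}r$.

\textbf{Preprocessing.} Start from the lattice $\Lambda_0=\{x\in\Z^r:\langle g,x\rangle=0\}$ of rank $r-1$. We construct lattices $\Lambda_1,\ldots,\Lambda_{r-1}=\{0\}$, reducing the rank by one at each step. Minkowski's theorem gives $\lambda_1(\Lambda_j)\lambda_1(\Lambda_j^*)\le r$. Hence Theorem~\ref{th:svp} finds non-zero $v\in\Lambda_j$ and $v^*\in\Lambda_j^*$ with $\norm v\,\norm{v^*}\le\beta$. Dividing by integers, we make both vectors primitive. There are two cases.
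\begin{itemize}
\item If $\norm{v^*}<1/(2r)$, we \emph{cut}: let $\Lambda_{j+1}=\{x\in\Lambda_j:\langle v^*,x\rangle=0\}$. We store $v^*$ and a vector $e\in\Lambda_j$ with $\langle v^*,e\rangle=1$, which exists because $v^*$ is primitive.
\item Otherwise $\norm v\le2r\beta$, and we \emph{project}: let $\Lambda_{j+1}=\pi(\Lambda_j)$, where $\pi$ is the orthogonal projection onto $v^\perp$. We store a basis of $\Lambda_j$ that contains $v$.
\end{itemize}

\textbf{Rounding.} For $y\in\mathbb Q^r$ we define $\Round_j(y)\in\Lambda_j$, and prove by downward induction on $j$ that
\begin{equation}\label{eq:round}
\operatorname{dist}(y,\Lambda_j)\le r\quad\Longrightarrow\quad\norm{y-\Round_j(y)}\le r+(r-1-j)\,r\beta.
\end{equation}
For $j=r-1$ we return $0$.

If step $j$ is a cut, let $\alpha$ be an integer nearest to $\langle v^*,y\rangle$, and return $\alpha e+\Round_{j+1}(y-\alpha e)$. Suppose that $x\in\Lambda_j$ and $\norm{y-x}\le r$. The integer $\langle v^*,x\rangle$ differs from $\langle v^*,y\rangle$ by less than $1/2$, so it equals $\alpha$. Thus $x-\alpha e$ lies in $\Lambda_{j+1}$ and is within $r$ of $y-\alpha e$, and the induction hypothesis applies.

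If step $j$ is a projection, compute $x'=\Round_{j+1}(\pi y)$. The preimages of $x'$ in $\Lambda_j$ form a coset of $\Z v$, and we return a preimage $x$ closest to $y$. Then $\norm{y-x}\le\norm{\pi y-x'}+\norm v/2$. Since $\pi$ does not increase distances and $\norm v/2\le r\beta$, this proves~\eqref{eq:round}.

\textbf{Decoding.} Reject if $\gcd(g_1,\ldots,g_r)$ does not divide $t$. Otherwise the extended Euclidean algorithm gives $y\in\Z^r$ with $\langle g,y\rangle=t$. The integer vector $z=y-\Round_0(y)$ solves the same equation. Return it if $\norm z_1\le R$, and reject otherwise.

If $z'\in\{-1,0,1\}^r$ is a solution, then $y-z'\in\Lambda_0$, so $\operatorname{dist}(y,\Lambda_0)\le r$. By~\eqref{eq:round} we get $\norm z\le r^2\beta$ and hence $\norm z_1\le r^3\beta$. It suffices to let $R$ be the value of $\lceil r^3\beta\rceil$ at $r=\lfloor2\log m\rfloor$.

\textbf{Bit lengths.} Each $\Lambda_j$ is the projection of a lattice $M'$ onto $M^\perp$, where $M\subseteq M'\subseteq\Z^r$ and $M=M'\cap\operatorname{span}M$. Initially $M=\{0\}$ and $M'=\Lambda_0$, whose determinant is at most $\norm g\le rm$. A cut replaces $M'$ by $M'\cap(v^*)^\perp$ and multiplies $\det M'$ by $\norm{v^*}<1$. A projection extends $M$ by a preimage of $v$ and multiplies $\det M$ by $\norm v\le2r\beta$. So $\log\det M$ and $\log\det M'$ remain $\tO(1)$.

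We keep LLL-reduced bases of $M$ and $M'$~\cite{LLL}. The lengths of the vectors in such a basis are at least one, and their product is at most $2^{r^2}$ times the determinant. Hence these bases, and the data derived from them at each step, have $\tO(1)$ bits. Each level of $\Round$ applies fixed rational linear maps and one rounding, which lengthens the numbers by an additive $\tO(1)$ bits. The preprocessing time is dominated by fewer than $2r$ uses of Theorem~\ref{th:svp}, each taking $\tO(2^{r/20})=\tO(m^{1/10})$ time.
\end{proof}

\subsection{Frames}
Fix
\[b=\left\lfloor\frac{\lfloor m/2\rfloor}{R+1}\right\rfloor=\frac m{\log^{\Oh(1)}m}\qquad\text{and}\qquad L=2R+3.\]
A \emph{block} is a set of at most $b$ consecutive alignments. Until Section~\ref{sec:proof} we work within one block $I$.

\begin{definition}[Frame]
A \emph{frame} is a sequence $A=(a_0,\ldots,a_r)$ of distinct alignments from $I$, called \emph{landmarks}, where $a_0=\min A$ and $r\le2\log m$. It comes with the decoder for the numbers $g_j=a_j-a_0$, $1\le j\le r$. The frame \emph{covers} an alignment $s$ if $\min A\le s\le\max A$ and the decoder does not reject $s-a_0$.
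\end{definition}

\begin{lemma}\label{lm:frame}
Let $S\subseteq I$ have a deterministic $\tO(1)$-time membership test. In $\tO(\sqrt m)$ quantum time, w.h.p., one can either report that $S$ is empty or find a frame $A\subseteq S$ that covers every element of $S$.
\end{lemma}
\begin{proof}
Search for $a_0=\min S$ and, if it is different, for $a_1=\max S$. As long as Grover search finds an uncovered element of $S$, append this element to $A$ and rebuild the decoder. Each iteration takes $\tO(\sqrt m)$ time.

We claim that the $2^r$ subset sums of $g_1,\ldots,g_r$ are always distinct. This holds initially. Suppose that it first fails when $a_{r+1}$ is appended. Of two different subsets with equal sums, exactly one must contain $g_{r+1}$. Therefore $g_{r+1}$ is a combination of $g_1,\ldots,g_r$ with coefficients in $\{-1,0,1\}$. By Lemma~\ref{lm:decoder}, $a_{r+1}$ was already covered, a contradiction.

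For $r\ge1$ the subset sums lie in $[rm]$, so $2^r\le rm$. This implies $r\le2\log m$, since $r\le2^{r/2}$ for $r\ge4$. Hence Lemma~\ref{lm:decoder} is applicable after every addition, and there are $\Oh(\log m)$ iterations.
\end{proof}

\subsection{Chains}
A chain must not leave the pattern. To ensure this, we treat the two \emph{halves} $H_0=[\lfloor m/2\rfloor]$ and $H_1=[m]\setminus H_0$ separately.

\begin{definition}[Chain]\label{def:chain}
A \emph{chain} for an alignment $s$ and a half $H$ is a sequence of \emph{links} $(u_1,o_1),\ldots,(u_\ell,o_\ell)$, where $\ell\le L$ is odd, each $u_j$ is a landmark, and each $o_j$ is an integer, such that:
\begin{enumerate}
\item $i+o_j\in[m]$ for all $i\in H$ and all $j$;
\item $u_j+o_j=u_{j+1}+o_{j+1}$ for odd $j<\ell$, and $o_j=o_{j+1}$ for even $j$;
\item $o_1=0$ and $u_\ell+o_\ell=s$.
\end{enumerate}
\end{definition}

For $i\in H$, the $j$-th link joins $P[i+o_j]$ and $T[u_j+i+o_j]$. Consecutive links share a position of the text and a position of the pattern in turn. Together they form a walk from $P[i]$ to $T[s+i]$.

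\begin{lemma}\label{lm:chain}
If a frame $A$ covers $s$, then chains for $s$ and both halves can be computed deterministically in $\tO(1)$ time, without access to $P$ and $T$.
\end{lemma}
\begin{proof}
The decoder expresses $s-\min A$ as a sum of $q\le R$ differences $u-u'$ of landmarks. Each difference has absolute value less than $b$.

For $H_0$, order the differences so that the non-negative ones come first, and let $t_0,\ldots,t_q$ be the partial sums. They rise from $t_0=0$ and then fall to $t_q=s-\min A\ge0$. So they all lie between $0$ and $Rb\le\lfloor m/2\rfloor$. If the $j$-th difference is $u-u'$, it contributes the links $(u,t_{j-1})$ and $(u',t_j)$; note that $u+t_{j-1}=u'+t_j$. The last link is $(\min A,t_q)$. All conditions of Definition~\ref{def:chain} hold.

For $H_1$, add the difference $\min A-\max A$, so that the sum becomes $s-\max A\le0$. Now put the negative differences first. The partial sums lie between $-(R+1)b\ge-\lfloor m/2\rfloor$ and $0$. Form the links as before, using $\max A$ in the last one. There are at most $2(R+1)+1=L$ links.
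\end{proof}

We always use the chains of Lemma~\ref{lm:chain}. They express the distance at every covered alignment in terms of a single weight vector.

\begin{lemma}\label{lm:weights}
Let $A$ be a frame, $w(x)=\sum_{a\in A}c_a(x)$ for $x\in[m]$, and $\Phi=(2L)^{\kappa+1}$. For every covered alignment $s$ there is a function $\varphi_s:[m]\to[0,\Phi]$ such that
\[D(s)=\sum_{x\in[m]}w(x)\,\varphi_s(x).\]
Given $s$, $x$, and access to $P$ and $T$, the value $\varphi_s(x)$ can be computed deterministically in $\tO(1)$ time.
\end{lemma}
\begin{proof}
Let $o^H_1,o^H_2,\ldots$ be the offsets of the chain for $s$ and $H$. For $i\in H$ put $\bar w(i)=\sum_jw(i+o^H_j)$. Every link of the walk from $P[i]$ to $T[s+i]$ has cost at most $\bar w(i)$. Halving the walk recursively, at most $\lceil\log L\rceil$ times, and using admissibility gives
\[c_s(i)\le(2L)^\kappa\,\bar w(i).\]
Let $f(i)=c_s(i)/\bar w(i)$, or $f(i)=0$ if $\bar w(i)=0$. In both cases $c_s(i)=\bar w(i)f(i)$ and $0\le f(i)\le(2L)^\kappa$. Define
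\[\varphi_s(x)=\sum_{H}\ \sum_{j:\ x-o^H_j\in H}f(x-o^H_j).\]
This sum has at most $2L$ terms, and each needs $\Oh(L|A|)$ characters of the input. Substituting $i=x-o^H_j$, we obtain
\[\sum_xw(x)\varphi_s(x)=\sum_H\sum_{i\in H}f(i)\sum_jw(i+o^H_j)=\sum_{i\in[m]}c_s(i)=D(s).\qedhere\]
\end{proof}

\subsection{Levels}
A frame is useful for an alignment only if the landmarks have distances not much larger than that alignment. We therefore build one frame for each power of two.

\begin{definition}[Estimator]
A \emph{$K$-frame} is a frame whose landmarks $a$ all satisfy $D(a)\le2K$. An \emph{$\eta$-estimator} for a $K$-frame is a function $E$ such that $|E(s)-D(s)|\le\eta K$ for every covered alignment~$s$.
\end{definition}

Let $K_{\max}$ be the least power of two that is at least $mc_{\max}$. The following procedure has a parameter $K_{\min}$, a power of two with $1/4\le K_{\min}\le K_{\max}$. The powers of two from $K_{\min}$ to $K_{\max}$ are called \emph{levels}; there are $\Oh(\log n)$ of them.

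\begin{algo}\label{alg:levels}
Set $S_{K_{\max}}=I$. For $K=K_{\max},K_{\max}/2,\ldots,K_{\min}$:
\begin{enumerate}
\item If $S_K$ is empty, declare the sets of all lower levels empty and stop.
\item Find a frame $A_K\subseteq S_K$ that covers $S_K$, and construct a $1/4$-estimator $E_K$ for it.
\item Define $S_{K/2}=\{s\in I: A_K\text{ covers }s\text{ and }E_K(s)\le3K/4\}$.
\end{enumerate}
\end{algo}

The sets need not be listed. A membership test for $S_{K/2}$ uses only $A_K$ and $E_K$, so its running time does not grow from one level to the next.

\begin{lemma}\label{lm:levels}
For every level $K$ we have $\{s\in I:D(s)\le K\}\subseteq S_K\subseteq\{s\in I:D(s)\le2K\}$. In particular, $A_K$ is a $K$-frame.
\end{lemma}
\begin{proof}
The claim is clear for $K_{\max}$. Assume it for $K$. If $S_K$ is empty, then no alignment of $I$ has distance at most $K$, and the claim holds for all lower levels. Otherwise, an alignment $s$ with $D(s)\le K/2$ belongs to $S_K$, so it is covered, and $E_K(s)\le K/2+K/4$. Thus $s\in S_{K/2}$. Conversely, every $s\in S_{K/2}$ is covered, so $D(s)\le E_K(s)+K/4\le K$.
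\end{proof}

\section{Estimators}\label{sec:estimators}
In this section $A$ is a $K$-frame for a level $K$, and $n^{-\Oh(1)}\le\eta\le1$. Recall that $|A|$, $L$, and $\Phi$ are $\tO(1)$.

\subsection{Admissible costs}
By Lemma~\ref{lm:weights}, it suffices to replace the weight vector $w$ by a sparse unbiased approximation.

\begin{definition}[Subsample, cf.~\cite{SSU}]
Let $\tau\ge1$ be a power of two, and draw $h:[m]\to[\tau]$ from a pairwise independent family with uniformly distributed values. The \emph{subsample} of $w$ at rate $\tau$ is the vector $\mu(x)=\lfloor(w(x)+h(x))/\tau\rfloor$.
\end{definition}

A random affine map over $\mathbb F_2$ serves as $h$; it is stored in $\tO(1)$ bits and evaluated in $\tO(1)$ time. The variable $\mu(x)$ has mean $w(x)/\tau$ and equals this mean rounded up or down. Its variance is therefore at most $w(x)/\tau$, and is zero if $\tau=1$.

\begin{lemma}\label{lm:sample}
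In $\tO(\eta^{-1}\sqrt m)$ quantum time one can construct a classical table of $\tO(\eta^{-2})$ bits that w.h.p.\ has both of the following properties.
\begin{enumerate}
\item With the table and access to $P$ and $T$, a deterministic classical algorithm evaluates an $\eta$-estimator for $A$ in $\tO(\eta^{-2})$ time.
\item With the same data, a quantum algorithm takes any covered $s$ and w.h.p.\ returns $D(s)$ to within $\eta K$ in $\tO(\eta^{-1})$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $W=2K|A|$, so that $\sum_xw(x)=\sum_{a\in A}D(a)\le W$. Let $\tau_0=\eta^2K^2/(40W\Phi^2)$, and let $\tau$ be the largest power of two not exceeding $\max\{1,\tau_0\}$. Let $\mu$ be the subsample at rate $\tau$, and for a covered alignment $s$ define
\[Z(s)=\tau\sum_{x\in[m]}\mu(x)\varphi_s(x).\]
By Lemma~\ref{lm:weights}, $\mathbb E[Z(s)]=D(s)$. If $\tau=1$, then $Z(s)=D(s)$. Otherwise $\tau\le\tau_0$, and pairwise independence gives
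\[\mathrm{Var}[Z(s)]\le\tau^2\Phi^2\sum_x\frac{w(x)}\tau\le\tau_0W\Phi^2=\frac{\eta^2K^2}{40}.\]
By Chebyshev's inequality, $|Z(s)-D(s)|\le\eta K/2$ with probability at least $9/10$. By Markov's inequality, with probability at least $9/10$ the size $|\mu|=\sum_x\mu(x)$ is at most
\[Q=\frac{10W}\tau\le\frac{20W}{\tau_0}=\frac{3200\,|A|^2\Phi^2}{\eta^2}=\tO(\eta^{-2}).\]

\textbf{Construction.} A single value $\mu(x)$ is computable in $\tO(1)$ time. Using Grover search, we list from left to right the positions with $\mu(x)>0$ and store them with the prefix sums of $\mu$. If the sum exceeds $Q$, we abandon the list and replace $\mu$ by zero. At most $Q+1$ positions are listed, so this takes $\tO(\sqrt{m(Q+2)})=\tO(\eta^{-1}\sqrt m)$ time.

The table consists of $\Oh(\log n)$ independent subsamples obtained in this way, and w.h.p.\ all the searches succeed. For a fixed covered $s$, each subsample is kept and satisfies $|Z(s)-D(s)|\le\eta K/2$ with probability at least $4/5$. By a Chernoff bound and a union bound over $I$, w.h.p.\ the median of the values $Z(s)$ is within $\eta K/2$ of $D(s)$ for every covered $s$. It remains to evaluate each $Z(s)$ to within $\eta K/2$, which moves the median by at most the same amount.

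\textbf{Classical evaluation.} We add up the at most $Q$ non-zero terms of $Z(s)$, rounded to $\Oh(\log n)$ bits of precision.

\textbf{Quantum evaluation.} If $|\mu|=0$, then $Z(s)=0$. Otherwise view $\mu$ as a multiset of positions. Its elements can be accessed by rank through binary search in the prefix sums. The value $Z(s)$ is the mean of $\varphi_s/\Phi$ over this multiset, multiplied by the known number
\[\tau|\mu|\Phi\le10W\Phi=20K|A|\Phi.\]
Amplitude estimation with accuracy $\eta/(40|A|\Phi)$ is therefore sufficient, and it takes $\tO(\eta^{-1})$ time.
\end{proof}

\subsection{Hamming distance}
The estimator of Lemma~\ref{lm:sample} queries the input each time it is evaluated. We now construct one that needs no queries once it has been built.

\begin{theorem}[Shadow tomography~\cite{Aaronson,BO}]\label{th:shadow}
Let $F_1,\ldots,F_M$ be known Hermitian operators on $\mathbb C^d$ with $0\preceq F_j\preceq\Id$, and let $\xi,\delta\in(0,1/2)$. There is a measurement on $\xi^{-4}\log^{\Oh(1)}(Md/(\xi\delta))$ copies of an unknown state $\ket\psi$ that, with probability at least $1-\delta$, estimates all the values $\bra\psi F_j\ket\psi$ to within $\xi$.
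\end{theorem}

\begin{lemma}\label{lm:shadow}
For the Hamming distance and $1\le K\le2m$, the list of all values of an $\eta$-estimator for $A$ can be computed w.h.p.\ with $\tO(\eta^{-4}\sqrt{m/K})$ queries.
\end{lemma}
\begin{proof}
Consider the space whose orthonormal basis consists of the vectors $\ket{a,i}\ket y$, for $a\in A$, $i\in[m]$, $y\in\Sigma$, and one more vector $\ket\star$. Its dimension is $n^{\Oh(1)}$. Define
\[\Delta=\sqrt K\,\ket\star+\sum_{a\in A}\sum_{i\in[m]}\ket{a,i}\bigl(\ket{P[i]}-\ket{T[a+i]}\bigr),\qquad\ket\psi=\frac\Delta{\norm\Delta}.\]
Since $\norm\Delta^2=K+2\sum_{a\in A}D(a)$, we have $K\le\norm\Delta^2\le(1+4|A|)K$.

\textbf{Preparing the state.} Let $V=K+4m|A|$, and add a flag qubit, written first. With $\Oh(1)$ queries we prepare the unit vector
\[\frac1{\sqrt V}\Bigl(\sqrt K\,\frac{\ket0-\ket1}{\sqrt2}\,\ket\star+\sqrt2\sum_{a,i}\bigl(\ket0\ket{a,i}\ket{P[i]}+\ket1\ket{a,i}\ket{T[a+i]}\bigr)\Bigr).\]
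After a Hadamard gate on the flag, the part with flag $1$ is exactly $\Delta/\sqrt V$. Its squared norm is at least $K/V$. Lemma~\ref{lm:search} with $N=V/K$ thus produces a copy of $\ket\psi$ w.h.p.\ with $\tO(\sqrt{m/K})$ queries.

\textbf{Distances as observables.} Let $s$ be covered, and let $(u^H_j,o^H_j)$ be the links of its chain for $H$. Define a linear map by $U_s\ket\star=0$ and, on the remaining basis vectors, by
\[U_s=\sum_H\sum_j(-1)^{j+1}\sum_{i\in H}\ket i\bra{u^H_j,\,i+o^H_j}\otimes\Id.\]
This map depends only on $A$ and $s$. It is a signed sum of at most $2L$ partial isometries, so $\norm{U_s}\le2L$. By Definition~\ref{def:chain}, for every $i\in H$ the following sum telescopes:
\[\sum_j(-1)^{j+1}\bigl(\ket{P[i+o^H_j]}-\ket{T[u^H_j+i+o^H_j]}\bigr)=\ket{P[i]}-\ket{T[s+i]}.\]
Hence $U_s\Delta=\sum_i\ket i(\ket{P[i]}-\ket{T[s+i]})$, and $\norm{U_s\Delta}^2=2D(s)$.

The operators $F_\star=\ket\star\bra\star$ and $F_s=U_s^\dagger U_s/(4L^2)$ lie between $0$ and $\Id$. Their expectations in the state $\ket\psi$ are
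\[f_\star=\frac K{\norm\Delta^2}\ge\frac1{1+4|A|}\qquad\text{and}\qquad f_s=\frac{D(s)}{2L^2\norm\Delta^2},\]
so that $D(s)=2L^2Kf_s/f_\star$.

\textbf{Estimation.} Apply Theorem~\ref{th:shadow} to these at most $m+1$ operators with $\xi=\eta/(8L^2(1+4|A|)^2)$. From $\tO(\eta^{-4})$ copies of $\ket\psi$ we get, w.h.p., estimates $\hat f_\star$ and $\hat f_s$ with error at most $\xi$. As $\xi\le f_\star/2$ and $f_s,f_\star\le1$,
\[\left|\frac{\hat f_s}{\hat f_\star}-\frac{f_s}{f_\star}\right|\le\frac\xi{\hat f_\star}+\frac{f_s\,\xi}{f_\star\hat f_\star}\le\frac{4\xi}{f_\star^2}\le\frac\eta{2L^2}.\]
Therefore $E(s)=2L^2K\hat f_s/\hat f_\star$ is an $\eta$-estimator.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
Partition the alignments into $B=\lceil(n-m+1)/b\rceil=\tO(n/m)$ blocks.

For the first two items, we preprocess a block $I$ as follows. Run Algorithm~\ref{alg:levels} with $K_{\min}=1/4$, taking the frames from Lemma~\ref{lm:frame} and the classical estimators from Lemma~\ref{lm:sample} with $\eta=1/4$. Each set $S_K$ then has the deterministic $\tO(1)$-time membership test that Lemma~\ref{lm:frame} requires. For every frame $A_K$, also build a second table with $\eta=\eps/8$. The preprocessing takes $\tO(\eps^{-1}\sqrt m)$ time, produces $\tO(\eps^{-2})$ bits, and succeeds at all levels w.h.p.

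To approximate $D(s)$ for $s\in I$, find the least level $K$ with $s\in S_K$. If $K=1/4$, then $D(s)\le1/2$ by Lemma~\ref{lm:levels}, so $D(s)=0$. Otherwise $s\notin S_{K/2}$, so $D(s)>K/2$. The frame $A_K$ covers $s$, and its second table gives $D(s)$ to within $\eps K/8\le\eps D(s)/4$. We thus obtain a $(1\pm\eps/4)$-approximation of $D(s)$, either deterministically in $\tO(\eps^{-2})$ classical time, or w.h.p.\ in $\tO(\eps^{-1})$ quantum time.

In the applications of Lemma~\ref{lm:search} below, an alignment is valid if $D(s)\le(1+\eps)k$. Each application multiplies the error probability by $\Oh(n\log n)$ at most, and they are nested at most twice. A sufficiently large constant in the definition of ``w.h.p.'' absorbs this loss.

\begin{enumerate}
\item \textbf{Gap matching and best match.} Given a preprocessed block $I$, consider the procedure that picks $s\in I$ uniformly, approximates $D(s)$ quantumly, and outputs $s$ if the result is at most $(1+\eps/4)k$. If $D(s)\le k$, then w.h.p.\ $s$ is output. If $D(s)>(1+\eps)k$, then w.h.p.\ it is not, because $(1-\eps/4)(1+\eps)\ge1+\eps/4$. Apply Lemma~\ref{lm:search} with $N=|I|$. Including the preprocessing, this solves gap matching within one block in $\tO(\eps^{-1}\sqrt m)$ time.

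Now apply Lemma~\ref{lm:search} with $N=B$ to the procedure that picks a block uniformly, preprocesses it, and solves gap matching within it. The total time is $\tO(\sqrt{n/m}\cdot\eps^{-1}\sqrt m)=\tO(\eps^{-1}\sqrt n)$.

For the best match problem, maintain integers $k_0<k_1$ and an alignment $s$ such that $k_0<\OPT$ and $D(s)\le(1+\eps)k_1$. Initially $k_0=-1$, $k_1=mc_{\max}$, and $s=0$. While $k_1>k_0+1$, solve gap matching for $k=\lfloor(k_0+k_1)/2\rfloor$. If the answer is $\bot$, set $k_0=k$. Otherwise set $k_1=k$ and let $s$ be the returned alignment. After $\Oh(\log n)$ rounds we have $k_1=k_0+1\le\OPT\le D(s)\le(1+\eps)k_1$, and we output $s$ and $k_1$.

\item \textbf{All distances.} If $n\le2m$, then $B=\tO(1)$. We preprocess every block and output all the frames and tables. Queries are answered by the classical procedure above.

\item \textbf{Query complexity.} Let $K_{\min}$ be the least power of two that is at least $k$. Since $c_{\max}=1$, all levels satisfy $k\le K\le2m$. Within a block, run Algorithm~\ref{alg:levels} with the estimators of Lemma~\ref{lm:shadow}. The sets $S_K$ are now known explicitly, so the greedy procedure from the proof of Lemma~\ref{lm:frame} finds the frames without any queries.

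If $S_{K_{\min}}$ is empty, output $\bot$. Otherwise construct an $(\eps/4)$-estimator $E$ for $A_{K_{\min}}$. Its error is at most $\eps K_{\min}/4\le\eps k/2$. Output a covered alignment $s$ with $E(s)\le(1+\eps/2)k$, or $\bot$ if there is none. Every such alignment is valid. By Lemma~\ref{lm:levels}, every alignment of the block with $D(s)\le k$ is covered, and it passes the test.

This solves gap matching within a block with $\tO(\eps^{-4}\sqrt{m/k})$ queries. Lemma~\ref{lm:search} with $N=B$ gives $\tO(\eps^{-4}\sqrt{n/k})$ queries in total.\qed
\end{enumerate}

\section{Conclusion}
Three questions remain open. The first is the dependence on $\eps$, which we do not show to be optimal. The lower bound for the exact problem, applied with $k$ just below $1/\eps$, gives only $\Omega(\sqrt{n/\eps})$. The second is whether gap matching can be solved in time polynomially below $\sqrt n$ when $k$ is polynomially large. Our query-optimal algorithm does not achieve this, since it computes an estimate for every covered alignment of a block. The third is whether the results extend to two-dimensional patterns. Lemma~\ref{lm:chain} uses the leftmost and the rightmost landmark to keep a chain inside the pattern, and in two dimensions there need not be a landmark that is extreme in both coordinates.

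\end{document}
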